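\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\sign}{sign}

\title{Stochastic Online Carpooling with the Optimal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic online carpooling, $T$ edges are drawn independently and uniformly from a known $n$-vertex graph. Each must be oriented on arrival, so that the in-degree and out-degree of every vertex stay close. Gupta, Krishnaswamy, Kumar and Singla gave an efficient algorithm with discrepancy $\mathrm{polylog}(nT)$. Later work gives $O(\sqrt{\log T})$ efficiently and $O((\log T)^{1/3})$ nonconstructively.

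\medskip
We give an efficient algorithm whose discrepancy is at most $(1+o(1))\,(18\log T/\log\log T)^{1/3}$ on every graph, and we show that the constant $18$ is best possible. More precisely, we determine the worst-case discrepancy over $n$-vertex graphs up to a factor $1+o(1)$ for all large $n$ and $T$, whatever their relative size.

\medskip
The algorithm is greedy at vertices of large discrepancy and uses a randomized signing elsewhere. We cancel the bias that the greedy moves introduce, which confines large discrepancies to small clusters. We then count the coincidences that a cluster needs in order to reach a given height.
\end{abstract}

\section{Introduction}

In the \emph{edge orientation} problem, $T$ edges on $n$ vertices are revealed one at a time, and each must be given a direction before the next is seen. The discrepancy of a vertex is its in-degree minus its out-degree. The discrepancy of a run is the largest absolute discrepancy of any vertex at any time. Ajtai et al.~\cite{AANRSW} introduced this problem as the two-person case of the carpool problem of Fagin and Williams~\cite{FW}.

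We study the stochastic version, in which the edges are independent uniform samples from a known simple graph $G=(V,E)$. The main theorem of Gupta, Krishnaswamy, Kumar and Singla~\cite{GKKS} is an efficient algorithm with discrepancy $\mathrm{polylog}(nT)$ for every $G$. The improvements for general graphs have come from algorithms that handle any sequence fixed in advance. The efficient algorithm of Aden-Ali~\cite{AA} gives $O(\sqrt{\log T})$, and a nonconstructive algorithm of Lei~\cite{Lei} gives $O((\log T)^{1/3})$. For fixed sequences the latter order is optimal.

For random arrivals the answer is smaller, and we find it asymptotically. Given $0<K\le n/2$, let $s\in(0,n]$ solve $K=s-s^2/(2n)$. Define
\[
Q(n,K)=\frac{s^3}{6}-\frac{s^4}{8n},
\qquad
D(n,T)=\max\Big\{K\le \frac n2 \;:\; Q(n,K)\le \frac{3\log T}{\log\log T}\Big\}.
\]
All logarithms are natural unless a base is shown. We have $D(n,T)=n/2$ when $n^3\le 72\log T/\log\log T$. In all cases
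\[
D(n,T)\le\Big(\frac{18\log T}{\log\log T}\Big)^{1/3},
\]
with asymptotic equality when $n^3$ is much larger than $\log T/\log\log T$.

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold as $\min(n,T)\to\infty$.
\begin{enumerate}
\item[(a)] There is a randomized online algorithm, running in time $\mathrm{poly}(n,T)$, which is given $T$ and any $n$-vertex graph $G$ and has discrepancy at most $(1+o(1))D(n,T)$ with probability $1-o(1)$.
\item[(b)] On some $n$-vertex graph, every online algorithm has discrepancy at least $(1-o(1))D(n,T)$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

The proof also shows how the leading term depends on the degree.

\begin{theorem}[Regular Graphs]\label{thm:regular}
If $G$ is $\Delta$-regular, $\Delta\ge2$ and $T\ge n$, then with probability $1-o(1)$ an efficient algorithm has discrepancy at most
\[
(1+o(1))\Big(\frac{6\log T}{\log\Delta}\Big)^{1/3}+O(\log\log T).
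\]
On the complete graph with $(\log T)^{1/3}\le n\le T^{o(1)}$, every online algorithm has discrepancy at least $(1-o(1))(6\log T/\log n)^{1/3}$ with probability $1-o(1)$.
\end{theorem}

\subsection{Our Techniques}

Call an arrival a \emph{tie} if its endpoints have equal discrepancy. About $Q(n,K)$ well-chosen ties force discrepancy $K$. No fewer suffice against the \emph{greedy} rule, which lowers the higher endpoint and raises the lower one. On a clique with $O(K)$ vertices, order $K$ useful ties are available at once, so each costs a factor of about $1/K$ in probability. Solving $Q(n,K)\log K=\log T$ gives $D(n,T)$. Graphs of degree $o(K)$ do not help the adversary, because there we can simply alternate the direction of each edge.

To turn this count into an upper bound, we are greedy at vertices of large discrepancy, and we want those vertices to form small, short-lived clusters. A subgaussian signing makes large discrepancies rare. However, overriding it with greedy moves introduces a bias, which could accumulate over a long horizon. We remove the bias in two ways.

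When degrees are moderate, every edge recurs soon. We restart the signing in short epochs, and reserve a few arrivals in each epoch to undo part of the past. The difficulty here is the constant, since ties are cheap at a level occupied by many vertices. An energy estimate shows that almost all progress toward a large discrepancy is made at uncrowded levels. At those levels a potential argument charges each unit of progress its full price.

When degrees are high, a given edge may never recur. We then repay the bias of each edge \emph{in expectation}, whether or not the edge arrives. A heat kernel estimate shows that this keeps the average discrepancy of every large neighborhood small, however irregular the graph is.

Algorithm~\ref{alg} combines the parts. A few extreme ranges of the parameters are treated directly in \S\ref{sec:together}.

\begin{algorithm}
\caption{\textbf{SplitByDegree} (graph $G$, horizon $T$)}\label{alg}
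\begin{algorithmic}[1]
\State let $H_3$ consist of the edges with an endpoint of degree at least $\exp((\log\log T)^2)$.
\State let $H_2$ consist of the edges of $G-H_3$ with an endpoint whose degree in $G-H_3$ is at least $(\log T)^{1/3}/\log\log T$, and let $H_1$ consist of the remaining edges.
\State orient successive arrivals of each edge of $H_1$ in alternating directions.
\State run the guided greedy process (Definition~\ref{def:guided}) on the arrivals in $H_2$.
\State run the repayment process (Definition~\ref{def:repay}) on the arrivals in $H_3$.
\end{algorithmic}
\end{algorithm}

\subsection{Related Work}

For online vector balancing against an oblivious adversary, Alweiss, Liu and Sawhney~\cite{ALS} obtained discrepancy $O(\log nT)$. Kulkarni, Reis and Rothvoss~\cite{KRR} obtained the optimal $O(\sqrt{\log T})$, and Aden-Ali~\cite{AA} achieved it in linear time. We use the last algorithm as a black box in \S\ref{sec:moderate}, and the linear restoring force of~\cite{ALS} in \S\ref{sec:high}. Lei's algorithm~\cite{Lei} also combines subgaussian behavior with forced greedy moves, by way of the convex order.

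The closest work on random arrivals is by Bansal, Prabhu, Singla and Sundaram~\cite{BPSS}. For $\Delta$-regular graphs and $T=O(n)$ they prove an upper bound of $O((\log n)^{1/3})$, and of $O((\log n/\log\Delta)^{1/3}+\log\log n)$ when $\Delta=\Omega(\log^3n)$. Their lower bound $\Omega((\log n/\log\Delta)^{1/3})$ for $\Delta=\Omega(\log n)$ already gives the order $(\log T/\log\log T)^{1/3}$; see also Wengiel~\cite[Remark~4]{Wen}. The lower bound $\Omega((\log T)^{1/3})$ is sometimes quoted for random arrivals as well. Theorem~\ref{thm:main} shows that it does not hold in this model.

Our Lemma~\ref{lem:ladder} is a sharp integer version of the spreadness lemma of~\cite{BPSS}. The last step of \S\ref{sec:high} follows their use of nearly tree-like witness graphs, which builds on Kenthapadi and Panigrahy~\cite{KP}. Forcing ties is the lower bound strategy of~\cite{AANRSW}, and the resulting dynamics is the chip-firing game of Anderson et al.~\cite{ALSSTW}. Bansal and Feldheim~\cite{BF} treat edge biases as flows, and sums of heat kernel gradients appear as the local divergence of Rabani, Sinclair and Wanka~\cite{RSW}. We do not address non-uniform edge distributions, or the optimal constant for fixed sequences.

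\subsection{Notation}

Throughout,
\[
L=\log T,\qquad \ell=\log L,\qquad R=L^{1/3},\qquad \Delta_0=e^{\ell^2}.
\]
Asymptotics are for $T\to\infty$, uniformly in the graph, and ``w.h.p.'' means with probability $1-o(1)$. Running times count real arithmetic and sampling from standard distributions at unit cost.

The algorithm places independent exponential gaps of mean $1/|E|$ between arrivals. Each edge then arrives as an independent Poisson process of rate $1$. In the analysis these processes run forever. We bound the discrepancy up to time $\tau=2T/|E|$, which w.h.p.\ covers the $T$ real arrivals. In \S\ref{sec:moderate} and \S\ref{sec:high}, $H$ is a subgraph of $G$ without isolated vertices, $d_u$ is the degree of $u$ in $H$, and $x$ is the discrepancy vector of the arrivals in $H$. Note that $\tau\le 2T$ and $\tau\sum_ud_u\le4T$.

\begin{defn}[Profile]
The \emph{profile} of a finite collection of chips at integer levels $x_u$ is $F(a)=\sum_u(x_u-a)_+$, for $a\in\mathbb Z$.
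\end{defn}

The profile is convex, and $F''(a):=F(a-1)-2F(a)+F(a+1)$ is the number of chips at level $a$. A \emph{tie at $a$} moves two chips from $a$ to $a-1$ and $a+1$. It raises $F(a)$ by one and changes no other value. A greedy move on two unequal chips lowers $F$ by one at each level strictly between them, and changes no other value.

With $s$ as in the definition of $Q$, put $\nu=s-K\le K$. Then
\begin{equation}\label{eq:Q}
Q(n,K)=\int_{-\nu}^{K}\Big(\frac{(K-a)^2}{2}-n(-a)_+\Big)\,da .
\end{equation}
The integrand vanishes at both ends and is unimodal, with maximum $K^2/2$. Hence $Q$ increases in $K$, decreases in $n$, and is homogeneous of degree three. Moreover $K^3/6\le Q\le K^3/3$, and $Q\sim K^3/6$ as $n/K\to\infty$.

\section{The Guided Greedy Algorithm on Graphs of Moderate Degree}\label{sec:moderate}

We use the following result. Its last sentence follows from the rest by H\"older's inequality.

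\begin{theorem}[{Aden-Ali~\cite[Theorem 1]{AA}}]\label{thm:AA}
There is a randomized online algorithm that signs any fixed sequence of vectors in the Euclidean unit ball of $\mathbb R^d$, in time $O(d)$ per vector, so that each signed prefix sum $S$ is the sum of three coupled standard Gaussian vectors. In particular $\E e^{\langle\theta,S\rangle}\le e^{9\|\theta\|_2^2/2}$ for all $\theta$.
\end{theorem}

In this section, let
\[
k=\lceil R/\ell^2\rceil,\qquad \gamma=1/\ell,\qquad J=\lceil5\log_2\Delta_0\rceil=\Theta(\ell^2),
\]
and let $B$ be the least power of two with $B\ge\Delta_0^3$. Time is divided into \emph{epochs}, each consisting of $B$ \emph{rounds} of length $L^2$. We write $\|x\|_*$ for the least $\ell_\infty$ norm of a real flow on $H$ whose vector of net inflows is $x$.

\begin{defn}[Guided Greedy Process]\label{def:guided}
The process keeps a decomposition $x=y+q$ into integer vectors, initially zero. Each epoch proceeds as follows.
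\begin{enumerate}
\item \emph{Shrink.} Replace each $y_u$ by $\sign(y_u)\,(\lfloor(1-\gamma)|y_u|\rfloor-k)_+$, and move the difference to $q_u$.
\item \emph{Plan a repair.} Find a flow $f$ attaining $\|x\|_*$. By flow integrality, round $-\gamma f$ to an integer flow, changing each edge value and each net inflow by at most $1$. View the result as a directed multigraph, and discard it if some degree exceeds $B$. Split its arcs in two so that every in-degree and out-degree is halved up to rounding. (Color alternately along Euler trails in the bipartite graph of tails and heads.) Recurse until there are $B$ pieces. Each piece has in-degrees and out-degrees at most $1$.
\item \emph{Repair.} In round $i$, an edge carrying an arc of the $i$th piece is \emph{reserved} until its first arrival in that round. That arrival is oriented along the arc and credited to $q$.
\item \emph{Free arrivals.} Every other arrival is \emph{free} and is credited to $y$. It is shown to the guide described below, which suggests an orientation. If both endpoints have $|y|<k$, follow the suggestion. Otherwise orient greedily with respect to $y$, breaking ties arbitrarily.
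\end{enumerate}
\end{defn}

The \emph{guide} is a fresh copy of the algorithm of Theorem~\ref{thm:AA} in each epoch. It has one coordinate for each edge. It also has a coordinate $(u,I)$ for each vertex $u$ and each dyadic interval $I\subseteq\{1,\dots,2^J\}$ of length less than $2^J$. Suppose that the free arrival $uv$ is the $i$th of the epoch at $u$ and the $j$th at $v$. Its vector has $+1$ at the edge $uv$, $+1$ at each $(u,I)$ with $i\in I$, and $-1$ at each $(v,I)$ with $j\in I$. We scale it by $(2J+1)^{-1/2}$ and use the resulting sign as the suggestion. If $\max(i,j)\ge2^J$, the guide is skipped and the suggestion is arbitrary.

\begin{theorem}\label{thm:moderate}
Suppose that $H$ has at most $T^{1+o(1)}$ vertices and maximum degree at most $\Delta_0$, and that every edge has an endpoint of degree at least $\Delta\ge R/\ell$. Then w.h.p.\ the guided greedy process has discrepancy at most $(1+o(1))(6L/\log\Delta)^{1/3}$. If $n^3\ge72L/\ell$, the discrepancy is w.h.p.\ also at most $(1+o(1))D(n,T)$.
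\end{theorem}

\subsection{Setting Up the Proof}

We begin with the deterministic count of ties.

\begin{lemma}\label{lem:ladder}
Let $0\le k<K$ be any integers. Consider a finite sequence of chip configurations in which some chip reaches level $K$, and let $F^*(a)$ be the largest value taken by $F(a)$.
\begin{enumerate}
\item[(a)] Suppose that all chips start at levels at most $k$, and that for each $a\ge k$ the value $F(a)$ increases only through a tie at $a$. Then $F^*(a)>\binom{K-a}{2}$ for $k\le a<K$. Hence $\sum_{a\ge k}F^*(a)$, and so also the number of ties at levels at least $k$, is at least $(K-k)^3/6$.
\item[(b)] Suppose that there are always $N$ chips with sum zero, that they start in $[-k,k]$, and that for each $|a|\ge k$ the value $F(a)$ increases only through a tie at $a$. If $K'=K-2k-1$ is positive, then $K'\le N/2$ and
\[
\sum_{|a|\ge k}\big(F^*(a)-N(-a)_+\big)\ge Q(N,K')-(k+1)K^2 .
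\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\Gamma$ by $\Gamma(K)=\Gamma(K-1)=0$ and $\Gamma''(a)=\one[|a|\ge k]$ for $a<K$. Take $b<K$, with $b\ge k$ in case~(a) and $|b|\ge k$ in case~(b). Suppose that initially $F(a)\le\Gamma(a)$ for all $a\in[b,K]$ with $|a|\ge k$. We claim that $F^*(b)>\Gamma(b)$.

Suppose not. Since $F(K-1)$ eventually exceeds $\Gamma(K-1)=0$, there is a first step after which $F(a)>\Gamma(a)$ for some $b<a<K$ with $|a|\ge k$. This step is a tie at $a$. Just before it, $F(a)=\Gamma(a)$ and $F\le\Gamma$ on all of $[b,K]$. For the levels in $(-k,k)$ this holds because $F$ is convex and $\Gamma$ is linear on $[-k,k]$. Hence $F''(a)\le\Gamma''(a)=1$. But a tie needs two chips at $a$, which proves the claim.

For $a\ge k$ we have $\Gamma(a)=\binom{K-a}2$, which gives~(a).

In case~(b), initially $F(a)=N(-a)_+$ for $|a|\ge k$, so every term of the sum is nonnegative. Also
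\[
\Gamma(a)=\sum_{a<j<K,\ |j|\ge k}(j-a)\ \ge\ \tfrac12(K'-a)_+^2 .
\]
If $K'>N/2$, the right side exceeds $N|a|$ for every $a<0$. The claim would then give $F^*(b)>N|b|$ for arbitrarily negative $b$, which is false once $b$ lies below every level visited. So $K'\le N/2$. The claim now applies to every $b$ with $|b|\ge k$ in the range of the integral~\eqref{eq:Q} for $Q(N,K')$. Passing from the integral to a sum and omitting the levels $|a|<k$ loses at most $(k+1)K^2$.
\end{proof}

A \emph{site} is a pair consisting of a vertex and an epoch that starts by time $\tau$. There are at most $|V(H)|+4T\le T^{1+o(1)}$ sites. By Poisson tail bounds, w.h.p.\ every site sees fewer than $2^J$ arrivals, and every edge arrives in every round of these epochs.

Two sites are \emph{linked} if their epochs are equal or consecutive and their vertices are within distance two in $H$. When $|V(H)|\le\Delta_0$, we drop the condition on the distance. Each site is linked to at most $\Delta_0^3$ others, so it lies in at most $(e\Delta_0^3)^N\le2^{JN}$ connected sets of $N$ sites. A site is \emph{high} if $|y_u|\ge k$ at some moment of its epoch. A \emph{cluster} is a connected component of high sites.

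For a set $U$ of sites, let $U_t$ be the set of vertices whose site at time $t$ is in $U$. Define
\[
F_t^\pm(a)=\sum_{u\in U_t}(\pm y_u-a)_+\quad(a\ge k),
\qquad
A(U)=\sum_{\pm}\sum_{a\ge k}\max_tF^\pm_t(a).
\]
An arrival \emph{touches} $U$ if it has an endpoint in $U_t$. We call $U$ \emph{sealed} at time $t$ if every neighbor $v\notin U_t$ of a vertex of $U_t$ has $|y_v|<k$. A vertex with $|y_v|<k$ contributes nothing to $F^\pm$ before or after its next move. So while $U$ is sealed, every free arrival touching $U$ changes $F^\pm$ exactly as a greedy move on its two endpoints would.

A cluster is always sealed. Its profiles start at zero and do not increase between arrivals, because a vertex with $y_u\ne0$ after shrinking was high in the previous epoch. Thus Lemma~\ref{lem:ladder}(a) applies, and on a cluster $U$ we have
\begin{equation}\label{eq:height}
|y_u|\le k+(6A(U))^{1/3}.
\end{equation}
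The next three subsections bound $A(U)$.

\subsection{Clusters Are Small}

\begin{lemma}\label{lem:small}
W.h.p.\ every cluster $U$ has $|U|=O(R\ell^8)$ and $F_t^\pm(k)=O(R^2\ell^6)$ for all $t$. Consequently $\|y\|_\infty=O(R\ell^3)$.
\end{lemma}

\begin{proof}
Let $Z$ be the guide's unscaled signed sum at the end of an epoch. The guide's input is determined by the arrivals and by the earlier epochs. Conditioned on these, Theorem~\ref{thm:AA} gives
\begin{equation}\label{eq:subg}
\E e^{\langle\theta,Z\rangle}\le e^{10J\|\theta\|_2^2}.
\end{equation}
Put $b=k/(4J)$ and $\beta=b/(160J)$. Give the site of $u$ the weight $2\sum_I|Z_{u,I}|\,\one[|Z_{u,I}|>b]$, and let $W(U)$ be the total weight of a set $U$. For real $\zeta$,
\[
e^{2\beta|\zeta|\one[|\zeta|>b]}\le1+e^{-2\beta b}\big(e^{4\beta\zeta}+e^{-4\beta\zeta}\big).
\]
Multiply over the coordinates of a fixed set $U$, expand, and apply~\eqref{eq:subg} one epoch at a time. This gives
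\[
\E e^{\beta W(U)}\le(1+2e^{-\beta b})^{2^{J+1}|U|}\le2^{|U|}.
\]
By a union bound, w.h.p.\ every connected set $U$ satisfies
\begin{equation}\label{eq:weight}
\beta W(U)\le2L+2J|U|.
\end{equation}

Next we show that a cluster has large weight. Let $z_u$ be the discrepancy of the suggestions made at $u$ so far in the current epoch. By binary expansion of their number, $z_u$ is a sum of at most $J$ terms $Z_{u,I}$. Let $\tilde z_u$ be the sum of those terms that exceed $b$ in absolute value. Each interval enters and leaves the expansion at most once, so the total variation of $\tilde z_u$ is at most the weight of the site. Put $w=y-z+\tilde z$. Then $\|w-y\|_\infty\le k/4$.

Fix a cluster $U$. Give each of its sites the value $0$ before its epoch, the value
\[
(|w_u|-k/2)_++\min\big\{k/2,\ \text{largest $|w_u|$ so far in the epoch}\big\}
\]
during its epoch, and the value $k/2$ afterwards. Let $\Psi$ be the total. Changing $w_u$ by some amount raises the value of its site by at most that amount. There are three kinds of change.
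\begin{itemize}
\item A suggestion is overridden. Then $y-z$ moves by $2$ at both endpoints, in the greedy direction. Some endpoint with $|y_u|\ge k$ moves toward zero. It has $|w_u|\ge3k/4$, so its value falls by $2$, and it belongs to $U$ if the other endpoint does. Thus $\Psi$ does not increase.
\item The vector $\tilde z$ changes. We account for this after any override at the same arrival. In total these changes add at most $W(U)$.
\item An epoch ends. The second term of a high site has reached $k/2$, so its value falls by $(|w_u|-k/2)_+\ge(|y_u|-k)_+$. This is at least the initial value of the next site of $u$. That initial value is zero unless the old site is also in $U$.
\end{itemize}
Hence $\Psi\le W(U)$ always. It follows that $k|U|/2\le W(U)$ and $F_t^\pm(k)\le W(U)$. Now $2J|U|\le\beta W(U)/2$, so~\eqref{eq:weight} gives $W(U)\le4L/\beta=O(R^2\ell^6)$. The bound on $y$ follows from Lemma~\ref{lem:ladder}(a) with $a=k$.
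\end{proof}

\subsection{One-Step Change in Potential}

We average the profiles over disjoint windows of levels. Put $h=2J^2$, and let
\[
\mu(j)=\min\{1,\,2^{J^2-3J-|j|}\}\quad\text{for }|j|<J^2,
\qquad
\sigma=\sum_{|j|<J^2}\mu(j)=(1-o(1))h .
\]
A \emph{window} is specified by a sign and an index $i\ge1$. Its center is $a_i=k+ih$, and its potential is
\[
\Phi_i^\pm=\frac1\sigma\sum_{|j|<J^2}\mu(j)F^\pm(a_i+j).
\]
Let $m=\ell^{26}$. The window is \emph{crowded} if more than $m$ vertices $u\in U_t$ have $|\pm y_u-a_i|\le J^2$. Finally, put
\[
\lambda=\log\frac{\Delta}{8m^2}=(1-o(1))\log\Delta .
\]

\begin{lemma}\label{lem:onestep}
Suppose that $U$ is sealed, and choose any set of uncrowded windows. Let $X$ be $\sigma$ times the change in the sum of their potentials when a uniformly random edge touching $U$ arrives. Then $\E e^{\lambda X}\le1+2^{-2J}$.
\end{lemma}

\begin{proof}
Only a free tie in a chosen window can make $X$ positive. A tie at one of the two outermost levels of a window has $X=2^{1-3J}$. Such ties contribute at most $2^{-2J}$ to $\E(e^{\lambda X}-1)$.

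Consider any other level of a chosen window, with weight $\mu$, at which some edge is tied. At most $m^2$ edges are tied there, and each has $X\le\mu$. One of their endpoints, say $u$, has degree at least $\Delta$. Since $U$ is sealed and the window is uncrowded, at most $m$ neighbors of $u$ are within one level of $u$. At most two edges at $u$ are reserved. So at least $\Delta/2$ edges at $u$ would lower the profile at an adjacent level and raise it nowhere. Each of these has $X\le-\mu/2$.

An edge is used in this way for at most two levels, one per endpoint, so we may assign half of its contribution to each. With $\xi=\lambda\mu$, this level then contributes at most
\[
m^2(e^{\xi}-1)-\frac\Delta4(1-e^{-\xi/2})
\le\Big(2m^2e^{\lambda}-\frac\Delta4\Big)(1-e^{-\xi/2})=0
\]
to the sum of $e^{\lambda X}-1$ over the edges.
\end{proof}

\subsection{The Counting Argument}

\begin{lemma}\label{lem:area}
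W.h.p.\ every cluster has $A(U)\le(1+o(1))L/\log\Delta$.
\end{lemma}

\begin{proof}
Fix a cluster $U$ that obeys Lemma~\ref{lem:small}. We treat each sign separately and omit it from the notation. Let $\bar\Phi_i$ be the running maximum of $\Phi_i$, and for $i\ge2$ put $c_i=\bar\Phi_{i-1}-2\bar\Phi_i+\bar\Phi_{i+1}$. A maximum of convex sequences is convex, so $c_i\ge0$. Each arrival raises at most one $\Phi_i$, and by at most $1$.

Let $t_{ij}$ be the first time that $\Phi_i\ge jJ$. A \emph{step} is a pair $(i,j)$ with $i\ge2$ and $j\ge1$ for which $t_{i,j+1}$ exists. It is \emph{sparse} if $c_i\le m/2$ at time $t_{ij}$.

\begin{claim}\label{cl:sparse}
The number of sparse steps, over both signs, is at least $\big(A(U)-O(L/\ell^4)\big)/(Jh)$.
\end{claim}

\begin{proof}
By convexity $\Phi_i\ge F(a_i)$, and $F$ is nonincreasing. Hence, at the end of the cluster,
\[
h\sum_{i\ge2}\bar\Phi_i\ge\sum_{a\ge k}F^*(a)-2hF^*(k).
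\]
Window $i$ has at least $\bar\Phi_i/J-2$ steps, and only $O(R\ell^3)$ windows are ever nonzero. So $Jh$ times the number of all steps is at least $A(U)-R^2\ell^{O(1)}$.

To count the steps that are not sparse, consider the energy $\frac12\sum_{i\ge1}(\bar\Phi_i-\bar\Phi_{i+1})^2$. It starts at zero and is nonnegative. When $\bar\Phi_i$ grows by $\delta\le1$ with $i\ge2$, the energy changes by $-c_i\delta+\delta^2$. When $\bar\Phi_1$ grows by $\delta$, it increases by at most $\delta h|U|$, because $\Phi_1-\Phi_2\le h|U|$ always. Summing over all increments gives
\[
\sum_{i\ge2}\ \sum_{\text{increments of }\bar\Phi_i}c_i\,\delta\ \le\ h|U|\,\bar\Phi_1+\sum_{i\ge2}\bar\Phi_i\ =\ O(L\ell^{18}).
\]
If $(i,j)$ is not sparse, then $\bar\Phi_i$ grows by at least $J-1$ during $(t_{ij},t_{i,j+1}]$, and $c_i\ge m/2-2J\ge m/4$ before each of these increments. So $Jh$ times the number of such steps is $O(hL\ell^{18}/m)=O(L/\ell^4)$.
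\end{proof}

To a sparse step $(i,j)$ we assign an interval in the sequence of arrivals touching $U$. It ends at $t_{ij}$, and begins with the last arrival up to then that finds $\Phi_i<(j-1)J+1$. Intervals of the same window are disjoint. The arrivals in the interval change $\Phi_i$ by at least $J-1$ in total.

The window is uncrowded just before each of these arrivals. Indeed, $\Phi_i\ge(j-1)J$ at those moments. Using the identity $F(a-h)-2F(a)+F(a+h)=\sum_{u\in U_t}(h-|y_u-a|)_+$, we get
\[
\#\{u\in U_t:|y_u-a_i|\le J^2\}\le\Phi_{i-1}-2\Phi_i+\Phi_{i+1}\le c_i(t_{ij})+2(J+1)\le m .
\]

Now fix $\eps>0$ and put $p=\lceil(1+\eps)L/(Jh\log\Delta)\rceil$. A \emph{certificate} consists of a connected set $U$ of $O(R\ell^8)$ sites and a list of $p$ pairs. Each pair is a window of index $O(R\ell^3)$ and an interval in $\{1,\dots,2^{2J}\}$. The number of certificates is at most
\[
T^{1+o(1)}\cdot2^{O(JR\ell^8)}\cdot2^{5Jp}=T^{1+o(1)}.
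\]
Fix a certificate. At the $r$th arrival touching $U$, choose the listed windows whose intervals contain $r$. If, just before this arrival, $U$ is sealed and these windows are uncrowded, define $X_r$ as in Lemma~\ref{lem:onestep}. Otherwise, or if there is no $r$th arrival, put $X_r=0$. Given the past and the time of the arrival, its edge is uniform among those touching $U$. Hence $\E\exp(\lambda\sum_{r\le2^{2J}}X_r)\le e$, and
\[
\Pr\Big[\sum_rX_r\ge p\sigma(J-1)\Big]\le e^{1-\lambda p\sigma(J-1)}=T^{-1-\eps+o(1)}.
\]
So w.h.p.\ this event occurs for no certificate.

A cluster obeying Lemma~\ref{lem:small} is touched by fewer than $2^J|U|\le2^{2J}$ arrivals. Suppose that it has $A(U)\ge(1+2\eps)L/\log\Delta$. Since $\log\Delta\le\ell^2$, Claim~\ref{cl:sparse} provides $p$ sparse steps. Their intervals form a certificate for which the event occurs. As $\eps$ is arbitrary, the lemma follows.
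\end{proof}

\subsection{Analyzing the Repair}

So far we have not needed the repairs to succeed. By~\eqref{eq:height} and Lemma~\ref{lem:area}, w.h.p.
\begin{equation}\label{eq:y}
\|y\|_\infty\le k+(1+o(1))(6L/\log\Delta)^{1/3}=O(R/\ell^{1/3}).
\end{equation}

\begin{lemma}\label{lem:repair}
W.h.p.\ no repair is discarded, and $\|q\|_\infty=O(R/\ell)$ at all times.
\end{lemma}

\begin{proof}
By~\eqref{eq:subg}, w.h.p.\ all coordinates of $Z$ are at most $L$ in absolute value in every epoch. The edge coordinates then show that the final vector $z$ of an epoch has $\|z\|_*\le L$, and the other coordinates show that $\|z\|_\infty\le JL$.

The free arrivals of the epoch add $z+z'$ to $x$, where $z'$ comes from the overrides. By~\eqref{eq:y}, $\|z'\|_\infty\le2JL$. Consider the subgraph formed by the edges with an endpoint that is high in this epoch. The vector $z'$ is supported on it and sums to zero on each component. The high vertices of a component lie in one cluster, so the component has at most $L\Delta_0$ vertices. Routing along spanning trees gives $\|z'\|_*\le2JL^2\Delta_0$.

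Thus an epoch whose repair is carried out takes $\|x\|_*$ to at most $(1-\gamma)\|x\|_*+3JL^2\Delta_0$. By induction, $\gamma\|x\|_*\le3JL^2\Delta_0$ at the start of each epoch. The planned multigraph therefore has degrees at most $\Delta_0^3$ and is kept. It is carried out in full, since every edge arrives in every round.

In each coordinate, shrinking adds $\gamma y+O(k)$ to $q$, and the full repair adds $-\gamma(y+q)+O(1)$. So an epoch takes $q$ to $(1-\gamma)q+O(k)$, and $\|q\|_\infty=O(k/\gamma)$ between epochs. A piece at depth $j$ of the halving has each in-degree and out-degree within $1$ of $2^{-j}$ times the original. Any initial run of rounds is a union of at most $J$ such pieces. Hence a partial repair adds $-\theta\gamma x+O(J)$ for some $\theta\in[0,1]$. Within an epoch we therefore have $\|q\|_\infty=O(k/\gamma+\gamma R+J)=O(R/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moderate}]
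The first bound follows from~\eqref{eq:y} and Lemma~\ref{lem:repair}, since $(L/\log\Delta)^{1/3}\ge R/\ell^{2/3}$. As $\log\Delta\ge(1-o(1))\ell/3$, it implies the second bound when $n>\Delta_0$.

Suppose that $n\le\Delta_0$ and $n^3\ge72L/\ell$, so that $D(n,T)=\Theta(R/\ell^{1/3})$. A cluster now contains all high sites in a run of consecutive epochs, and $y=0$ when the run starts. Put $k'=\lceil R/\ell^{2/3}\rceil$. We have $|\sum_uy_u|=|\sum_uq_u|=O(nR/\ell)$. So we can add $o(n)$ dummy chips in $[-k',k']$, moving them as needed, to keep the sum of all chips at zero. Let $N\le(1+o(1))n$ be the total number of chips.

Their profile equals $F^+(a)$ for $a\ge k'$, and $F^-(-a)+N|a|$ for $a\le-k'$. Thus Lemma~\ref{lem:ladder}(b) applies with $k'$ in place of $k$. Suppose that $y$ reaches $K$ in this run, with $K'=K-2k'-1>0$. Then $K'\le N/2$ and
\[
Q(N,K')\le A(U)+(k'+1)K^2\le(3+o(1))L/\ell .
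\]
By the monotonicity and homogeneity of $Q$, we get $K'\le(1+o(1))D(n,T)$. The same argument applies to $-y$. Both $k'$ and $\|q\|_\infty$ are $o(D(n,T))$, which completes the proof.
\end{proof}

\subsection{Putting It Together}\label{sec:together}

The remaining ingredient is proved in \S\ref{sec:high}.

\begin{theorem}[High Degrees]\label{thm:high}
Suppose that $H$ has $n_H\le T^9$ vertices, and that every edge has an endpoint of degree at least $\Delta\ge\Delta_0$. Then w.h.p.\ the repayment process has discrepancy at most
\[
(1+o(1))\Big(\frac{6\log(n_H+T)}{\log\Delta}\Big)^{1/3}+O(\ell).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $n^3\le72L/\ell$, use plain greedy. Lemma~\ref{lem:ladder}(b) with $k=0$ bounds its discrepancy by $n/2+1$. Otherwise $D(n,T)=\Theta(R/\ell^{1/3})$.

Suppose that $|E|\ge T^8$, and call a vertex rare if its degree is at most $|E|/T^3$. The probability that some rare vertex is hit twice is at most $2/T$. There are at most $2T^3$ other vertices, so the probability that an edge between two of them arrives is also at most $2/T$. Letting each non-rare vertex alternate between incoming and outgoing edges gives discrepancy $1$ w.h.p.

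In the remaining case there are at most $T^9$ non-isolated vertices, and we use Algorithm~\ref{alg}. The graph $H_1$ has maximum degree below $R/\ell$, so it contributes at most $R/\ell$. A vertex that passes the degree test for $H_3$ keeps all its edges in $H_3$, and likewise for $H_2$ within $G-H_3$. So both graphs meet the required degree conditions. By Theorem~\ref{thm:high}, $H_3$ contributes $O(R/\ell^{2/3})$.

If $|E|\le T\exp(L^{5/6})$, then $H_2$ contributes at most $(1+o(1))D(n,T)$ by Theorem~\ref{thm:moderate}. Otherwise, put $j=\lceil L^{1/5}\rceil$. A given vertex sees $j$ arrivals of $H_2$ with probability at most $(T\Delta_0/|E|)^j=T^{-\omega(1)}$. So w.h.p.\ $H_2$ contributes at most $j$, however it is oriented.

There are $\mathrm{poly}(n,T)$ rounds, guide coordinates and flow computations, and $\mathrm{poly}(n,T)$ blocks in Definition~\ref{def:repay}. Hence the running time is polynomial.
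\end{proof}

The upper bound in Theorem~\ref{thm:regular} follows by alternation if $\Delta<R/\ell$, from Theorem~\ref{thm:moderate} if $R/\ell\le\Delta\le\Delta_0$, and from Theorem~\ref{thm:high} if $\Delta>\Delta_0$.

\section{Graphs of High Degree}\label{sec:high}

We now prove Theorem~\ref{thm:high}. In this section $k=8\lceil C\ell\rceil$ for a large absolute constant $C$, and $\eta=1/(4k)$. Fix an order on the endpoints of each edge $e=(u,v)$, and write $\bv_e=\mathbf e_u-\mathbf e_v$ and $\nabla_ex=x_u-x_v$. Let $d_e$ be the power of two with $d_e\le\min(d_u,d_v)<2d_e$. For each edge $e$, divide time into \emph{blocks} of length $L^6/d_e$.

\begin{defn}[Repayment Process]\label{def:repay}
When $e=(u,v)$ arrives, add $\pm\bv_e$ to $x$, with a random sign of mean
\[
s_e=\begin{cases}
-\sign(\nabla_ex)&\text{if }\max(|x_u|,|x_v|)\ge k,\\
-\eta\nabla_ex-r_e,\ \text{truncated to }[-1,1],&\text{otherwise.}
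\end{cases}
\]
The value $s_e$ is defined at all times, and so is the \emph{bias} $\delta_e=s_e+\eta\nabla_ex+r_e$. The \emph{repayment} $r_e$ is zero in the first block of $e$. In each later block it is the time average of $\delta_e$ over the preceding block.
\end{defn}

The process $M(t)=x(t)-\int_0^t\sum_es_e\bv_e$ is a martingale. We have $e^\xi-1-\xi\le\xi^2$ for $|\xi|\le1$. So for every predictable vector $\theta$ with all $|\nabla_e\theta|\le1$,
\begin{equation}\label{eq:super}
\exp\Big(\int_0^t\langle\theta,dM\rangle-\int_0^t\sum_e(\nabla_e\theta)^2\Big)\quad\text{is a supermartingale.}
\end{equation}

\subsection{Marking the Noise}

For each vertex $u$, divide time into \emph{slots} of length $L^2/d_u$, closed on the left. Divide each slot into $\lceil L^2\rceil$ equal \emph{cells}. A slot is \emph{noisy} if, for some start $s$ of one of its cells and some later $t$ in its closure,
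\begin{equation}\label{eq:noisy}
|M_u(t)-M_u(s)|\ge k/50+d_u(t-s)/100 .
\end{equation}
A slot is \emph{marked} if it or its predecessor is noisy. A vertex is marked during its marked slots, and an edge is marked when one of its endpoints is. Put $\rho=L^{-20}$.

\begin{claim}\label{cl:marked}
Any $j$ given slots are all marked with probability at most $\rho^j$. If $i$ extra arrivals are inserted at fixed times, the probability is at most $2^i\rho^j$.
\end{claim}

\begin{proof}
We first bound the probability that $j$ given slots are noisy. Choose a starting cell and a sign for each. Let $\theta_u=\pm1/200$ from that start until~\eqref{eq:noisy} holds with the chosen sign or the slot ends, and let $\theta_u=0$ at other times. We have $\sum_e(\nabla_e\theta)^2\le2\sum_ud_u\theta_u^2$. So if all $j$ thresholds are reached, the exponent in~\eqref{eq:super} is at least $jk/10^4$. The probability is therefore at most $(4L^2e^{-k/10^4})^j$. An inserted arrival changes the exponent by at most $1/100$.

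For marked slots there are $2^j$ ways to choose the responsible noisy slots, and each choice gives at least $j/2$ distinct slots. The claim follows when $C$ is large.
\end{proof}

Give the slots deterministic weights $\omega\in[0,\omega_*]$. Expanding the product over slots and using the claim gives $\E\exp(\omega(\text{marked})/\omega_*)\le\exp(2\rho\,\omega(\text{all})/\omega_*)$. So with probability at least $1-e^{-L^2}$,
\begin{equation}\label{eq:weights}
\omega(\text{marked})\le2\rho\,\omega(\text{all})+L^2\omega_* .
\end{equation}
In particular, w.h.p.\ the following hold for all cells and blocks that start by time $\tau$.
\begin{enumerate}
\item[(P1)] In each cell of a vertex $u$, the times for which the neighbors of $u$ are marked sum to at most $L^{-2}$.
\item[(P2)] Each edge is marked for at most a fraction $2L^{-2}$ of each of its blocks.
\end{enumerate}
For (P1), weight the slots of the neighbors by their overlap with the cell. The total is at most $1$, and each weight is at most $L^2/\Delta$. For (P2), weight the slots of the endpoints by the fraction of the block that they cover. The total is $2$, and each weight is at most $L^{-4}$.

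\subsection{Neighborhood Averages}

Call $u$ a \emph{hub} if $d_u\ge\Delta$, and let $\bar x_u$ be the average of $x$ over the neighbors of $u$.

\begin{lemma}\label{lem:avg}
W.h.p.\ the following holds for all $t\le\tau$. If $|\delta_e|\le L\cdot\one[e\text{ is marked}]$ for all edges at all times before $t$, then $|\bar x_u(t)|\le1$ for every hub $u$.
\end{lemma}

\begin{proof}
Fix $u$ and $t$. Let $P_s=\exp(-s\eta\sum_e\bv_e\bv_e^\top)$, which is symmetric and doubly stochastic. Let $p_0$ be the uniform distribution on the neighbors of $u$, and put $p_s=P_sp_0$. The entries of $p_s$ lie in $[0,1/\Delta]$. Let $g_e(s)=\nabla_ep_{t-s}$ for $s\le t$, and $g_e(s)=0$ for $s>t$. Since $s_e=-\eta\nabla_ex+\delta_e-r_e$, variation of constants gives
\begin{align}
\bar x_u(t)&=\int_0^t\langle p_{t-s},dM(s)\rangle+\sum_e\int_0^t(\delta_e-r_e)\,g_e\notag\\
&=\int_0^t\langle p_{t-s},dM(s)\rangle+\sum_e\int_0^t\delta_e\,\kappa_e .\label{eq:duhamel}
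\end{align}
Here $\kappa_e(s)$ is $g_e(s)$ minus the average of $g_e$ over the block following the one that contains $s$. The functions $\kappa_e$ are deterministic.

\begin{claim}\label{cl:kernel}
$\sum_e\int_0^t|\kappa_e|=O(L^9)$.
\end{claim}

\begin{proof}
We need two estimates. The first is an instance of the analyticity of symmetric Markov semigroups~\cite{Stein}:
\begin{equation}\label{eq:analytic}
\|\dot p_s\|_1=O(L/s).
\end{equation}
To see it, fix a vector $\xi$ of signs and consider $\phi(\zeta)=\langle\xi,P_\zeta p_0\rangle$. We have $|\phi|\le1$ on the positive axis and $|\phi|\le\sqrt{n_H}$ on the right half-plane. The three-lines theorem in the variable $\log\zeta$ gives $|\phi(\zeta)|\le n_H^{|\arg\zeta|/\pi}$. So $\phi=O(1)$ on the disc of radius $s/L$ about $s$, and Cauchy's estimate gives~\eqref{eq:analytic}.

The second estimate is that, for every vector $w$, every power of two $d$ and every $\sigma>0$,
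\begin{equation}\label{eq:flux}
\sum_{e:\,d_e=d}\ \int_0^\sigma|\nabla_eP_sw|\,ds\le(4k+4d\sigma)\|w\|_1 .
\end{equation}
By splitting $w$ we may assume $w\ge0$. Write $w(s)=P_sw$. Each edge in the sum has an endpoint $v$ with $d_v<2d$, and
\[
\sum_{v'\sim v}\big(w_{v'}(s)+w_v(s)\big)=\dot w_v(s)/\eta+2d_vw_v(s).
\]
Summing over these $v$ and integrating gives~\eqref{eq:flux}.

Now consider the edges with $d_e=d$, whose blocks have length $b=L^6/d$. On a block whose successor ends by time $t-b$, bound $|\kappa_e|$ by the variation of $g_e$ over the two blocks. All other blocks start after $t-3b$, and on those we use the triangle inequality. This gives
\[
\int_0^t|\kappa_e|\le2\int_0^{3b}|\nabla_ep_s|\,ds+2b\int_b^{\max(b,t)}|\nabla_e\dot p_s|\,ds .
\]
By~\eqref{eq:flux}, the first terms sum to $O(L^6)$. Cover the range of the second integral by $O(L)$ intervals $[\sigma,2\sigma]$ with $\sigma\ge b$. Since $\dot p_{\sigma+s}=P_s\dot p_\sigma$, estimates~\eqref{eq:analytic} and~\eqref{eq:flux} show that each interval contributes $O(b(k+d\sigma)L/\sigma)=O(L^7)$. There are $O(L)$ values of $d$.
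\end{proof}

Give a slot of $v$ the weight $\sum_{e\ni v}\int_{\text{slot}}|\kappa_e|$, which is at most $2L^2/\Delta$. By~\eqref{eq:weights} and Claim~\ref{cl:kernel}, the marked slots have weight at most $L^{-2}$, except with probability $e^{-L^2}$. Under the hypothesis of the lemma, the last term of~\eqref{eq:duhamel} is then at most $1/L$ in absolute value.

For the martingale term, note that $\int_0^\infty\sum_e(\nabla_ep_s)^2\,ds\le\|p_0\|_2^2/(2\eta)\le2k/\Delta$. Apply~\eqref{eq:super} with $\theta(s)=\pm\sqrt\Delta\,p_{t-s}$. The term exceeds $1/4$ in absolute value with probability at most $2e^{2k-\sqrt\Delta/4}$.

Take a union bound over the hubs and over a grid of times with spacing $T^{-30}$. W.h.p.\ no grid interval contains two arrivals, and one arrival changes $\bar x_u$ by at most $1/\Delta$. This proves the lemma for all $t\le\tau$.
\end{proof}

\subsection{Large Discrepancies Are Marked}

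Put $k_u=k/4$ if $u$ is a hub and $k_u=k$ otherwise. Let $t^*$ be the first time that $\|x\|_\infty\ge L$, or $\tau$ if that is earlier.

\begin{lemma}\label{lem:boot}
W.h.p., at all times up to $t^*$, every vertex with $|x_u|\ge k_u$ is marked.
\end{lemma}

\begin{proof}
Assume (P1), (P2) and the conclusion of Lemma~\ref{lem:avg}. Suppose that the statement first fails at time $t\le t^*$, say with $x_u(t)\ge k_u$.

We first control the biases before $t$. If $|r_e|\le1/100$ in a block, then no truncation occurs in it. So $\delta_e$ vanishes unless an endpoint has $|x|\ge k$, and hence $|\delta_e|\le L\cdot\one[e\text{ is marked}]$. By (P2), the next block has $|r_e|\le2/L$. By induction these bounds hold at all times before $t$. Lemma~\ref{lem:avg} then gives $|\bar x_v|\le1$ for all hubs $v$ up to time $t$.

Let $s<t$ be the last time at which $x_u$ rose to $k_u/2$. We claim that on $[s,t)$ the drift of $x_u$ is at most
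\begin{equation}\label{eq:drift}
-d_u/50+L\cdot\#\{\text{marked neighbors of }u\}.
\end{equation}
If $x_u\ge k$, every unmarked neighbor contributes $-1$. If $x_u<k$ and $u$ is not a hub, then all its neighbors are hubs. Each unmarked one has $x_v<k/4$ and contributes at most $-1/16+1/100$. Finally, suppose that $x_u<k$ and $u$ is a hub. The linear terms sum to $-\eta d_u(x_u-\bar x_u)\le-(1/32-o(1))d_u$, the repayments add at most $d_u/100$, and only edges to marked neighbors have nonzero bias. This proves~\eqref{eq:drift}.

By~\eqref{eq:drift} and (P1), every interval $[s',t']\subseteq[s,t]$ satisfies
\[
x_u(t')-x_u(s')\le M_u(t')-M_u(s')-d_u(t'-s')/60+1 .
\]
Neither the slot containing $t$ nor its predecessor is noisy. If $[s',t']$ lies in the closure of one of them, we compare both $M_u(s')$ and $M_u(t')$ with the value at the start of the cell of $s'$. This gives
\[
x_u(t')-x_u(s')\le k/25+2-d_u(t'-s')/150 .
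\]
If $s$ lies in one of these two slots, then $x_u(t)-x_u(s)\le2k/25+4<k/8\le k_u/2$, a contradiction. Otherwise $[s,t]$ contains the whole preceding slot, during which $x_u$ falls by at least $L^2/150-k$. This is impossible before $t^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

Form a multigraph whose nodes are the marked slots that start by time $\tau$. Join consecutive marked slots of the same vertex. Also add an edge for each arrival at which both endpoints are in such slots.

We bound the expected number of trees on $N$ nodes together with $r$ further arrivals between their nodes. There are at most $n_H+4T$ root slots and at most $4^N$ tree shapes. A child is either one of the two slots next to its parent, or is determined by an arrival in the parent's slot. Those arrivals have total intensity $L^2$. The arrivals between two given slots have intensity at most $L^2/\Delta$, because one endpoint is a hub.

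By the multivariate Mecke formula~\cite[Theorem~4.4]{LP}, the expected count is the integral, over these choices, of the probability that all $N$ slots are marked when the chosen arrivals are inserted. By Claim~\ref{cl:marked}, it is at most
\[
(n_H+4T)\,\big(8\rho(L^2+2)\big)^N\,\big(2N^2L^2/\Delta\big)^r .
\]
Taking $N=\lceil L\rceil$ and $r=0$ shows that w.h.p.\ every component has at most $L$ nodes. Now take
\[
r=\Big\lceil\frac{\log(n_H+4T)}{\log(\Delta/(2L^4))}\Big\rceil\le(1+o(1))\frac{\log(n_H+T)}{\log\Delta}+1
\]
and sum over $1\le N\le L$. W.h.p.\ every spanning tree of every component omits fewer than $r$ arrivals.

Call a maximal run of consecutive nodes of one vertex a \emph{stretch}. Choose a spanning tree containing all the edges inside stretches. It shows that any $j$ stretches of a component span at most $j+r$ arrivals.

Fix a component and consider times up to $t^*$. For $a\ge k$, let $N_a$ be the number of its stretches in which $x$ reaches level $a$. A vertex at level at least $k$ rises only through an arrival whose other endpoint is at least as high. By Lemma~\ref{lem:boot}, that endpoint is in the same component. Every stretch begins below level $k$, and each arrival raises only one vertex. Hence
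\[
c\,N_{a+c}\le N_a+r\qquad\text{for all integers }a\ge k,\ c\ge1 .
\]
Apply this $\lceil\log_2L\rceil$ times with $c=2$ to reach a level with $N_a\le r+1$. Then apply it once with $c=\lceil\ell\rceil$. We obtain a level $a^*=O(\ell)$ with $N_{a^*}\le(2r+1)/\ell$. So the component contains at most $(1+o(1))r$ ties at levels at least $a^*$.

Apply Lemma~\ref{lem:ladder}(a), with $a^*$ in place of $k$, to the vertices currently in a stretch of the component. Their discrepancy is at most $a^*+(1+o(1))(6r)^{1/3}$. The same bound holds for $-x$, and unmarked vertices have $|x_u|<k$. The bound is less than $L$, so $t^*=\tau$. \qed

\section{The Lower Bound}

One prescribed tie in a clique on $n$ vertices has probability about $n^{-2}$. To get the right constant, we request many ties at once and accept them in any order.

\begin{lemma}\label{lem:lower}
Fix $\eps>0$ and $C\ge2$. Let $K\to\infty$ and $N$ be integers with $2K\le N\le\min(n,CK)$, and suppose that $Q(N,K)\log n\le(1-\eps)L$. On the complete graph with $n$ vertices, every online algorithm w.h.p.\ has discrepancy at least $K-1$.
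\end{lemma}

\begin{proof}
Divide the input into \emph{attempts} of $2nK^3$ arrivals. Since $K^3\log n\le6L$, there are $T^{1-o(1)}$ attempts. It suffices to show that each attempt forces discrepancy $K-1$ with probability at least $T^{-1+\eps-o(1)}$, whatever happened before it.

Let $S$ be the $N$ highest vertices at the start of the attempt, and let $F$ be their profile. Their discrepancies have nonnegative sum, so $F(a)\ge N(-a)_+$. Let $\nu$ be as in~\eqref{eq:Q} for $Q(N,K)$, and put $b=\lfloor-\nu\rfloor$. Then $(K-b)^2/2\le N|b|$. Indeed, $-\nu$ is the larger root of $(K-a)^2/2+Na$. The two roots are more than $1$ apart if $N>2K$, and both equal $-K$ if $N=2K$.

For $b\le a\le K$, define $\Gamma(a)=\binom{K-a}2$ and the \emph{deficit} $\delta(a)=(\Gamma(a)-F(a))_+$. The deficit vanishes at $b$ and at $K$. By~\eqref{eq:Q}, it is everywhere at most $K^2/2$, and its initial total $Y$ satisfies $Y\le Q(N,K)+K^2\le K^3$. Once the deficit is zero everywhere, $F(K-2)\ge1$, so some vertex has reached $K-1$.

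We proceed in phases. In each phase, select one pair of vertices of $S$ at each level that has positive deficit and holds at least two of them. If $r$ pairs are selected, the phase \emph{succeeds} when the next $r$ arrivals touching $S$ are these pairs, in any order. Whatever the algorithm does, the deficit then falls by one at each selected level and is unchanged elsewhere.

Let $a$ maximize $2\delta(a)+a$ among the levels of positive deficit. Then $\delta(a+1)\le\delta(a)-1$ and $\delta(a-1)\le\delta(a)$. So $F''(a)\ge\Gamma''(a)+1=2$, and $a$ is selected. The maximum therefore decreases in every successful phase, and at most $2K^2$ successful phases remove all the deficit.

The sizes $r_i$ of these phases are determined by the initial profile, and they sum to $Y$. At most $Nn$ edges touch $S$, and $r!\ge K^re^{-K}$. So all phases succeed with probability at least
\[
\prod_i\frac{r_i!}{(Nn)^{r_i}}\ge e^{-2K^3}(Cn)^{-Y}\ge\exp\big(-(1+o(1))\,Q(N,K)\log n\big)\ge T^{-1+\eps-o(1)} .
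\]
Each arrival touches $S$ with probability at least $2/n$. Hence the attempt contains at least $K^3$ such arrivals with probability at least $1/2$, independently of which edges they are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix a small $\eps>0$. Let $K=\lfloor(1-\eps)D(n,T)\rfloor$ and $N=\min(n,CK)$, where the integer $C$ is large enough that $Q(CK,K)\le(1+\eps)K^3/6$. Then
\[
Q(N,K)\le(1+\eps)Q(n,K)\le(1-\eps)^2\cdot3L/\ell,
\qquad
\log N\le\ell/3+O(1).
\]
Let $G$ be a clique on $N$ vertices together with $n-N$ isolated vertices. Lemma~\ref{lem:lower}, applied to this clique, gives discrepancy at least $K-1$ w.h.p. Let $\eps$ tend to zero slowly.
\end{proof}

For the lower bound in Theorem~\ref{thm:regular}, take $K=\lfloor(1-\eps)(6L/\log n)^{1/3}\rfloor$ and $N=CK$, with $C$ as above. The assumption $R\le n\le T^{o(1)}$ gives $K\to\infty$ and $N\le n$, so Lemma~\ref{lem:lower} applies.

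\end{document}
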